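\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}

\title{A short proof that the Inverse Conjecture\\ for the Gowers norm is false}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a prime $p$ and let $N$ grow. In its original form, the Inverse Conjecture for the Gowers norm asserts that a function $f:\F_p^N\to\F_p$ whose $d$-th Gowers norm stays bounded away from zero correlates with a polynomial of degree less than $d$. Lovett, Meshulam and Samorodnitsky refuted it for $p=2$ and $d=4$: the symmetric polynomial $S_4$ has a large $4$-th Gowers norm and exponentially small correlation with every cubic.

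We give a short, self-contained proof of this counterexample, with the correlation bound $2\cdot 2^{-N/12}$. The main step is the observation that three $N\times N$ matrices adding up to the identity cannot all have rank below $N/3$.

A separate short argument gives counterexamples with exponentially small correlation for every $p$ and every $d\ge p+2$. This confirms a conjecture of the same authors, and one of Berger, Sah, Sawhney and Tidor.
\end{abstract}

\section{Introduction}

This note concerns the approximation of functions of many variables over a finite field by polynomials of low degree.

Throughout, $p$ is a prime, $\F=\F_p$, and $e(a)=\exp(2\pi \mathrm{i}a/p)$ for $a\in\F$. The correlation of $f,g:\F^N\to\F$ is $\langle f,g\rangle=\E_x\, e(f(x)-g(x))$. All averages and probabilities are uniform.

\begin{definition}
A sequence of functions $f:\F^N\to\F$, with $N\to\infty$, is \emph{approximable in degree $k$} if there are polynomials $g$ of degree at most $k$ for which $|\langle f,g\rangle|$ stays bounded away from zero.
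\end{definition}

The Gowers norms \cite{gowers} offer a test for this property. Write $f_y(x)=f(x+y)-f(x)$ for the derivative of $f$ in direction $y$, write $f_{y_1\dots y_d}$ for the iterated derivative, and set
\[
\|f\|_{U^d}=\Big(\E_{x,y_1,\dots,y_d}\,e\big(f_{y_1\dots y_d}(x)\big)\Big)^{1/2^d}.
\]
If $f$ is approximable in degree $d-1$, then $\|f\|_{U^d}$ stays bounded away from zero. The Inverse Conjecture for the Gowers norm (ICGN) asserted the converse, which does hold for $d\le3$ \cite{gt,sam}.

Lovett, Meshulam and Samorodnitsky \cite{lms} disproved ICGN by means of two theorems about the elementary symmetric polynomials
\[
S_n(x)=\sum_{i_1<\dots<i_n}x_{i_1}\cdots x_{i_n}.
\]
We reprove both, with explicit constants. The first says that certain Gowers norms are large.

\begin{theorem}\label{thm:norm}
For every prime $p$ and every $N$,
\[
\|S_{2p}\|_{U^{p+2}}\ge p^{-p}.
\]
More generally, $\|S_n\|_{U^{n-p+2}}\ge p^{-n/2}$ for all $n\ge 2p$. For $p=2$ we have $\|S_4\|_{U^4}\ge 1/2$.
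\end{theorem}

As in \cite{lms}, the lower bound depends on $p$ and $n$ but not on $N$. The second theorem says that $S_4$ is far from all cubics.

\begin{theorem}\label{thm:far}
Let $p=2$. Every polynomial $g$ of degree at most $3$ satisfies
\[
|\langle S_4,g\rangle|\le 2\cdot 2^{-N/12}.
\]
\end{theorem}

This gives the bound $|\langle S_4,g\rangle|<\exp(-\alpha N)$ of \cite{lms}, with $\alpha=1/35$ for $N\ge24$. A smaller $\alpha$ covers all $N\ge4$, since $S_4-g$ is then non-constant. Together the two theorems refute ICGN for $p=2$ and $d=4$.

\subsection{Related work}

The proof of Theorem~\ref{thm:far} in \cite{lms} (we refer to the arXiv version) has two parts. The first computes the second derivatives of $S_4$ and locates their Fourier spectra by Dixon's theorem on quadratic forms. This leads to a system of bilinear equations. The second part counts the solutions of that system. It expands the principal minors of a linear family of symmetric matrices, and bounds the number of their common zeroes by the dimension of a quotient ring. Theorem~\ref{thm:norm} is obtained there from inclusion-exclusion formulas for sums of permanents and an equidistribution estimate.

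Green and Tao \cite{gt07} found the same counterexample independently. They adapt a Ramsey argument of Alon and Beigel \cite{ab}, which gives the weaker bound $O((\log N)^{-c})$. Tao and Ziegler \cite{tz} later proved a corrected form of ICGN, in which non-classical polynomials such as $|x|/8 \bmod 1$ are allowed. Here $|x|$ is the Hamming weight.

We use several ideas from this literature. That $S_4$ is a function of $|x|/8 \bmod 1$, and that a Fourier expansion then bounds its Gowers norm from below, is in \cite[Section 1.2]{tz}. The fact that multiplication by $p$ lowers degrees by $p-1$, which underlies Lemma~\ref{lem:der}, is also in \cite{tz}. Differentiating twice to reach a bilinear system is the strategy of \cite{lms}, and Berger, Sah, Sawhney and Tidor \cite{bsst} make the analogous reduction for non-classical polynomials.

The step that we believe to be new is Lemma~\ref{lem:three}. It counts the solutions of the bilinear system using only the subadditivity of matrix rank, and replaces the whole second part of the argument in \cite{lms}. The Fourier expansion removes the need for the first part. Our count, $2^{-N/3}$, is slightly weaker than the count $(3/4)^N$ in \cite{lms}. The final bound is nevertheless stronger than the $O((3/4)^{N/8})$ obtained there, because we take a fourth root instead of an eighth.

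\subsection{The case of a general prime field}

It is observed in \cite{lms} that the Ramsey argument refutes ICGN for every $p$ when $d=p^2$. It is also conjectured there that $S_{2p}$ has exponentially small correlation with all polynomials of degree $p+1$. In \cite{bsst}, complex-valued counterexamples are given for all $d\ge p+2$ with Ramsey-type bounds, and exponential bounds are conjectured \cite[Conjecture 1.3]{bsst}. The next theorem proves both conjectures.

\begin{theorem}\label{thm:general}
Let $d\ge p+2$. Write $d-1=r+(p-1)\ell$ with $2\le r\le p$ and $\ell\ge1$, and let $n=rp^\ell$. Then $\|S_n\|_{U^d}\ge p^{-n/2}$, while every polynomial $g$ of degree less than $d$ satisfies
\[
|\langle S_n,g\rangle|\le p^{n/2}\exp(-\alpha N),
\]
where $\alpha>0$ depends only on $p$ and $d$.
\end{theorem}

The choice $d=p+2$ gives $n=2p$. The proof replaces Lemma~\ref{lem:three} by a count over an extension field, a device familiar from work on the analytic rank of tensors \cite{cm,cy}. In fact the estimate we need, Lemma~\ref{lem:multi}, follows up to the value of its exponent from the equivalence of analytic and geometric rank proved by Chen and Ye \cite{cy}. We give a direct proof.

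\medskip
Section~\ref{sec:notions} contains two lemmas. Theorems~\ref{thm:norm}, \ref{thm:far} and \ref{thm:general} are proved in Sections~\ref{sec:norm}, \ref{sec:far} and \ref{sec:general}, respectively. The counterexample over $\F_2$ needs only Sections~\ref{sec:notions}, \ref{sec:binary} and \ref{sec:far}.

\section{Some useful notions and claims}\label{sec:notions}

\subsection{Phases and Gowers norms}

A \emph{phase} is a function $F$ from $\F^N$ to the complex unit circle. Put
\[
\partial_yF(x)=F(x+y)/F(x),\qquad
\|F\|_{U^d}^{2^d}=\E_{x,y_1,\dots,y_d}\,\partial_{y_1}\cdots\partial_{y_d}F(x),
\]
so that $\|f\|_{U^d}=\|e(f)\|_{U^d}$. We say that $F$ has degree less than $d$ if all its derivatives of order $d$ are identically $1$. We will use the standard inequality
\begin{equation}\label{eq:cs}
|\E F|\le\|F\|_{U^d}.
\end{equation}
For $d=1$ it is the identity $|\E F|^2=\E_y\,\E\,\partial_yF$. For larger $d$, this identity and convexity give $|\E F|^{2^d}\le\E_y|\E\,\partial_yF|^{2^{d-1}}$, and induction applies.

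\begin{lemma}\label{lem:lower}
If $e(f)=\sum_j\lambda_jF_j$, where the $F_j$ are phases of degree less than $d$, then $\|f\|_{U^d}\ge 1/\sum_j|\lambda_j|$.
\end{lemma}

\begin{proof}
We have $1=\sum_j\overline{\lambda_j}\,\E\big[e(f)\overline{F_j}\big]$. By \eqref{eq:cs}, each of these averages has absolute value at most $\|e(f)\overline{F_j}\|_{U^d}=\|f\|_{U^d}$.
\end{proof}

\subsection{The number of zeroes of a bilinear map}

\begin{lemma}\label{lem:three}
Let $A:\F_2^N\times\F_2^N\to\F_2^N$ be a bilinear map with $A(y,y)=y$ for all $y$. Then
\[
\Pr_{y,z}\{A(y,z)=0\}\le 2^{-N/3}.
\]
\end{lemma}

\begin{proof}
Expanding $A(y+z,y+z)=y+z$ shows that $A$ is symmetric. Let $A_y$ be the matrix of the map $z\mapsto A(y,z)$. Then $A(y,z)$ can be written in three ways:
\[
A(y,z)=A_y\,z=A_z\,y=(A_{y+z}+I)\,y.
\]
The three matrices $A_y$, $A_z$ and $A_{y+z}+I$ add up to $I$. Hence their ranks $\rho_1,\rho_2,\rho_3$ satisfy $\rho_1+\rho_2+\rho_3\ge N$.

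Let $Z$ be the indicator of the event $A(y,z)=0$. Given $y$, the vector $z$ is uniform, so it lies in the kernel of $A_y$ with probability $2^{-\rho_1}$. Thus $\E[Z\,2^{\rho_1}]=1$. Given $z$, or given $y+z$, the vector $y$ is uniform, so in the same way $\E[Z\,2^{\rho_2}]=\E[Z\,2^{\rho_3}]=1$. By the inequality of arithmetic and geometric means,
\[
1=\E\Big[Z\cdot\frac{2^{\rho_1}+2^{\rho_2}+2^{\rho_3}}{3}\Big]\ge 2^{N/3}\,\E Z.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:norm}}\label{sec:norm}

We write $e(S_n)$ as a short combination of phases of low degree and apply Lemma~\ref{lem:lower}.

\subsection{The polynomial $S_4$ over the binary field}\label{sec:binary}

Let $p=2$, so that $S_4(x)=\binom{|x|}{4}\bmod 2$. Since $(1+t)^4\equiv1+t^4\pmod 2$, the function $m\mapsto(-1)^{\binom m4}$ changes sign when $m$ increases by $4$. Its Fourier expansion on $\Z/8\Z$ therefore involves only the four characters $m\mapsto\omega^m$ with $\omega^4=-1$. Thus
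\begin{equation}\label{eq:expand}
(-1)^{S_4(x)}=\sum_{\omega^4=-1}\lambda_\omega\,\omega^{|x|},\qquad \sum_\omega|\lambda_\omega|\le2,
\end{equation}
where the bound follows from $\sum_\omega|\lambda_\omega|^2=1$ by Cauchy--Schwarz.

Consider the integer $|x+y+z|-|x+y|-|x+z|+|x|$. A coordinate $i$ contributes $4x_i-2$ to it if $y_i=z_i=1$, and contributes $0$ otherwise. Writing $yz$ for the coordinatewise product and $\cdot$ for the inner product, we get
\begin{equation}\label{eq:second}
\partial_y\partial_z\,\omega^{|x|}=\omega^{-2|yz|}\,(-1)^{x\cdot yz}.
\end{equation}
Two more derivatives turn the right-hand side into $1$. So $\omega^{|x|}$ has degree less than $4$, and Lemma~\ref{lem:lower} gives $\|S_4\|_{U^4}\ge1/2$.

\subsection{The polynomial $S_n$ over any prime field}\label{sec:anyp}

Let $G$ be the abelian group of polynomials $1+a_1t+\dots+a_nt^n$ over $\F$, under multiplication modulo $t^{n+1}$. It has $p^n$ elements. Let $\psi$ send such a polynomial to $e(a_n)$, and expand $\psi=\sum_\chi\lambda_\chi\chi$ in the characters of $G$. Since $S_n(x)$ is the coefficient of $t^n$ in $\prod_i(1+x_it)$,
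\begin{equation}\label{eq:expandp}
e(S_n)=\sum_\chi\lambda_\chi F_\chi,\qquad F_\chi(x)=\prod_{i=1}^N\chi(1+x_it),\qquad \sum_\chi|\lambda_\chi|\le p^{n/2}.
\end{equation}
The bound again comes from Parseval and Cauchy--Schwarz. To differentiate $F_\chi$, it suffices to differentiate the function $u:\F\to G$ given by $u(a)=1+at$. As for phases, $\partial_hu(a)=u(a+h)/u(a)$.

\begin{lemma}\label{lem:der}
Let $r\ge1$ and $\ell\ge0$ satisfy $n\le rp^\ell$. Put $k=r+(p-1)\ell$ and $c=(-1)^{r+\ell-1}(r-1)!$. Then $\partial_{h_1}\cdots\partial_{h_k}u$ is the constant function $1+c\,h_1\cdots h_k\,t^{rp^\ell}$.
\end{lemma}

\begin{proof}
Let $D=\partial_1$. We compute with endomorphisms of the group of functions $\F\to G$. In this notation an integer $m$ acts by taking $m$-th powers, and $1+D$ is the shift by one. For $0\le h<p$ we have $\partial_h=(1+D)^h-1=R_h(D)D$, where $R_h$ is an integer polynomial with $R_h(0)=h$. Also $(1+D)^p=1$ gives $D^p=-pR(D)D$, where $R$ is an integer polynomial with $R(0)=1$. Using this $\ell$ times,
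\begin{equation}\label{eq:operator}
\partial_{h_1}\cdots\partial_{h_k}=R_{h_1}(D)\cdots R_{h_k}(D)\,(-R(D))^\ell\,D^r\,p^\ell .
\end{equation}

Apply the right-hand side to $u$. First, $u(a)^{p^\ell}=1+a\tau$, where $\tau=t^{p^\ell}$. Next, regard $a$ as an integer and $\tau$ as a formal variable. Then $D^r(1+a\tau)$ is a power series with integer coefficients, and its logarithm is
\[
\sum_{m\ge1}\frac{(-1)^{m-1}}{m}\,\Delta^r(a^m)\,\tau^m,
\]
where $\Delta$ is the usual difference operator. Since $\Delta^r(a^m)$ is $0$ for $m<r$ and $r!$ for $m=r$, the series is $1+(-1)^{r-1}(r-1)!\,\tau^r+O(\tau^{r+1})$. Modulo $p$ and $t^{n+1}$ the error term vanishes, leaving a constant function of $a$.

On a constant function, a polynomial in $D$ acts as its constant term. The remaining factors in \eqref{eq:operator} therefore raise our constant to the power $(-1)^\ell h_1\cdots h_k$. As $\tau^{2r}\equiv0$, this multiplies the coefficient of $\tau^r$ by that number.
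\end{proof}

Write $y(i)$ for the $i$-th coordinate of $y$. Under the assumptions of the lemma, multiplying over the coordinates gives
\begin{equation}\label{eq:top}
\partial_{y_1}\cdots\partial_{y_k}F_\chi=\chi\Big(1+c\,t^{rp^\ell}\sum_{i=1}^Ny_1(i)\cdots y_k(i)\Big).
\end{equation}
This does not depend on $x$, so $F_\chi$ has degree less than $k+1$. By Lemma~\ref{lem:lower},
\begin{equation}\label{eq:norm}
\|S_n\|_{U^{k+1}}\ge p^{-n/2}.
\end{equation}
For $n\ge2p$, take $\ell=1$ and $r=n-2p+2$. Then $rp-n=(p-1)(n-2p)\ge0$ and $k+1=n-p+2$, which proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:far}}\label{sec:far}

Let $p=2$, and let $g$ have degree at most $3$. We may take $g$ to be multilinear. By \eqref{eq:expand}, it suffices to show that $|\E F|\le2^{-N/12}$ for
\[
F(x)=\omega^{|x|}(-1)^{g(x)},\qquad \omega^4=-1.
\]

The second derivative $g_{y,z}$ is an affine function of $x$. Write its linear part as $x\cdot B(y,z)$. Monomials of degree at most $2$ contribute nothing to this, and a monomial $x_ix_jx_k$ contributes
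\[
x_i(y_jz_k+y_kz_j)+x_j(y_iz_k+y_kz_i)+x_k(y_iz_j+y_jz_i).
\]
Hence $B$ is bilinear and $B(y,y)=0$. The bilinear map $A(y,z)=yz+B(y,z)$ therefore satisfies $A(y,y)=y$.

By \eqref{eq:second}, the function $\partial_y\partial_zF$ is a constant of modulus one times the character $(-1)^{x\cdot A(y,z)}$. Its average over $x$ vanishes unless $A(y,z)=0$. So \eqref{eq:cs} and Lemma~\ref{lem:three} give
\[
|\E F|^4\le\E_{y,z}\,\E_x\,\partial_y\partial_zF(x)\le\Pr_{y,z}\{A(y,z)=0\}\le2^{-N/3},
\]
as required. \qed

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

The bound on the norm is \eqref{eq:norm}. For the correlation we follow Section~\ref{sec:far}, with the following substitute for Lemma~\ref{lem:three}.

\begin{lemma}\label{lem:multi}
Let $A:(\F^N)^s\to\F^N$ be an $s$-linear map. Suppose that $A(v,\dots,v)=c\,(v_1^s,\dots,v_N^s)$ as an identity of formal polynomials, with $c\ne0$. If $q=p^m>s$, then
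\[
\Pr\{A(y_1,\dots,y_s)=0\}\le(s/q)^{N/m^s}.
\]
\end{lemma}

\begin{proof}
Call this probability $\delta$. Extend $A$ multilinearly to the field $K=\F_q$, and let $\delta_K$ be the corresponding probability over $K$. We show that $\delta^{m^s}\le\delta_K\le(s/q)^N$.

In a basis of $K$ over $\F$, a uniform vector $y_j\in K^N$ has $m$ independent uniform components $y_{j,1},\dots,y_{j,m}\in\F^N$. The value $A(y_1,\dots,y_s)$ is zero whenever all $m^s$ values $A(y_{1,a_1},\dots,y_{s,a_s})$ are zero. By Jensen's inequality, if an event has probability $\beta$, then it holds simultaneously for $m$ independent copies of one of its variables with probability at least $\beta^m$. Applying this to each of the $s$ variables in turn gives $\delta_K\ge\delta^{m^s}$.

For the upper bound, fix $y_1,\dots,y_s\in K^N$, and let $W$ be the set of $v\in K^N$ with $A(y_1+v,\dots,y_s+v)=0$. The $i$-th equation expresses $v_i^s$ as a polynomial in $v$ of total degree less than $s$. So on $W$, any monomial with an exponent at least $s$ equals a polynomial of smaller total degree. Every function $W\to K$ is a polynomial, so the space of these functions is spanned by the $s^N$ monomials with all exponents below $s$. Hence $|W|\le s^N$. (This way of counting zeroes is also used in \cite[Section 2.6]{lms}.) Averaging over $y_1,\dots,y_s$ gives $\delta_K\le(s/q)^N$.
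\end{proof}

Let $k=d-1$, and keep the notation of Section~\ref{sec:anyp}. Here $n=rp^\ell$, and $c\ne0$ in $\F$ because $r\le p$. Multiplying an element of $G$ by $1+bt^n$ multiplies the value of $\psi$ by $e(b)$. Hence every $\chi$ with $\lambda_\chi\ne0$ satisfies $\chi(1+bt^n)=e(b)$ for all $b\in\F$. For such a $\chi$, and for $g$ of degree at most $k$, formulas \eqref{eq:cs} and \eqref{eq:top} give
\[
\big|\E\,F_\chi\,e(-g)\big|^{2^k}\le\E_{y_1,\dots,y_k}\,e\Big(c\sum_iy_1(i)\cdots y_k(i)-g_{y_1\dots y_k}\Big).
\]

Monomials of $g$ of degree less than $k$ contribute nothing to $g_{y_1\dots y_k}$. A monomial $x_{i_1}\cdots x_{i_k}$, where indices may repeat, contributes $\sum_\pi\prod_jy_j(i_{\pi(j)})$, the sum being over all permutations of $\{1,\dots,k\}$. When $y_1=\dots=y_{k-1}$, this sum is formally a multiple of $(k-1)!$, which is zero because $k-1\ge p$.

The argument of $e$ above therefore has the form $y_k\cdot A(y_1,\dots,y_{k-1})$, where $A$ satisfies the hypothesis of Lemma~\ref{lem:multi} with $s=k-1$. Averaging over $y_k$ turns the right-hand side into $\Pr\{A=0\}$. By the lemma and \eqref{eq:expandp}, for any fixed $q=p^m>k-1$,
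\[
|\langle S_n,g\rangle|\le p^{n/2}\Big(\frac{k-1}{q}\Big)^{N/(2^km^{k-1})}.
\]
This proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{ab}
N. Alon, R. Beigel, \textsl{Lower bounds for approximations by low degree polynomials over $Z_m$}, CCC 2001, 184--187.

\bibitem{bsst}
A. Berger, A. Sah, M. Sawhney, J. Tidor, \textsl{Non-classical polynomials and the inverse theorem}, arXiv:2107.07495.

\bibitem{cy}
Q. Chen, K. Ye, \textsl{Stability of ranks under field extensions}, arXiv:2409.04034.

\bibitem{cm}
A. Cohen, G. Moshkovitz, \textsl{Partition and analytic rank are equivalent over large fields}, arXiv:2102.10509.

\bibitem{gowers}
W. T. Gowers, \textsl{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. 11 (2001), 465--588.

\bibitem{gt}
B. Green, T. Tao, \textsl{An inverse theorem for the Gowers $U^3(G)$ norm}, Proc. Edinb. Math. Soc. 51 (2008), 73--153.

\bibitem{gt07}
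B. Green, T. Tao, \textsl{The distribution of polynomials over finite fields, with applications to the Gowers norms}, Contrib. Discrete Math. 4(2) (2009), 1--36.

\bibitem{lms}
S. Lovett, R. Meshulam, A. Samorodnitsky, \textsl{Inverse Conjecture for the Gowers norm is false}, Theory of Computing 7 (2011), 131--145; arXiv:0711.3388.

\bibitem{sam}
A. Samorodnitsky, \textsl{Low-degree tests at large distances}, STOC 2007.

\bibitem{tz}
T. Tao, T. Ziegler, \textsl{The inverse conjecture for the Gowers norm over finite fields in low characteristic}, Ann. Comb. 16 (2012), 121--188; arXiv:1101.1469.

\end{thebibliography}

\end{document}
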